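\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal averages with sign-changing densities]
{Fourier decay and maximal averages\\ with sign-changing densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a smooth density on a hypersurface, not necessarily positive, whose Fourier transform decays with order $q\le 1/2$. We show that the associated maximal operator is bounded on $L^p$ for $p>\frac2q-\frac1{1-q}$, and that it can be unbounded for any given $p<\frac2q-2$. Thus the range $p>1/q$ predicted by Stein and by Iosevich and Sawyer follows from the decay alone, in all dimensions, if and only if $q=1/2$. In $\R^3$ and $\R^4$ we determine the optimal exponents up to absolute additive constants: they are $\frac5{4q}+O(1)$ and $\frac3{2q}+O(1)$. The conjecture for nonnegative densities is not decided here.
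\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an embedded $C^\infty$ hypersurface in $\R^d$ with surface measure $\sigma$. By a \emph{smooth density} we mean a measure $d\mu=\psi\,d\sigma$, where $\psi\in C_c^\infty(S)$ is real or complex valued. Put
$$A_tf(x)=\int f(x-ty)\,d\mu(y),\qquad \cM f(x)=\sup_{t>0}|A_tf(x)|.$$
We ask which $L^p$ bounds for $\cM$ follow from the single hypothesis
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\le C(1+|\xi|)^{-q}.
\end{equation}

If $q>1/2$, then $\cM$ is bounded for $p>1+\frac1{2q}$, and the sign of $\psi$ plays no role; see Greenleaf \cite{greenleaf} and Rubio de Francia \cite{rdf}. Stein, for $q=1/2$, and Iosevich and Sawyer \cite{is}, for $q<1/2$, conjectured that \eqref{decay} gives boundedness for $p>1/q$. This conjecture is usually studied for $\psi\ge0$, or with \eqref{decay} assumed for all cutoffs near a point, as in \cite{greenblatt}. In that form it has been proved for plane curves of finite type \cite{iosevich}, for convex hypersurfaces of finite line type \cite{is}, for transversal surfaces of finite type in $\R^3$ \cite{ikm}, and for a class of hypersurfaces in $\R^4$ \cite{it}. Oh \cite{oh} proved the case $q=1/2$ in all dimensions.

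Here we treat the question without a sign condition, as in the theorem for $q>1/2$. The answer turns out to differ from the conjectured one for every $q<1/2$. Our counterexamples change sign, so they say nothing against the conjecture for $\psi\ge 0$, which we neither prove nor disprove.

\smallskip
\noindent\emph{Notation:} We put $n=d-1$. The constants implicit in $\lc$ may depend on $\mu$ and on the exponents. We fix a Littlewood--Paley decomposition $I=\sum_{k\ge0}P_k$, where $P_0$ localizes to $|\xi|\lc1$ and $P_k$ to $|\xi|\approx2^k$.

\subsection*{Bounds valid in every dimension}

\begin{theorem}\label{main}
Let $0<q\le1/2$.

(i) If $d\ge2$ and $\mu$ is a smooth density satisfying \eqref{decay}, then $\cM$ is bounded on $L^p(\R^d)$ for
$$p>\frac2q-\frac1{1-q}.$$

(ii) If $q<1/2$ and $1\le p<\frac2q-2$, then for some $d$ there is a real smooth density on a polynomial graph in $\R^d$ which satisfies \eqref{decay} and for which $\cM$ is unbounded on $L^p(\R^d)$.
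\end{theorem}

No finite type or transversality assumption is made. The two exponents differ by less than $1$, and both equal $2$ at $q=1/2$. So Stein's conjecture holds without positivity. On the other hand $\frac2q-2>\frac1q$ whenever $q<1/2$.

\subsection*{Bounds in a fixed dimension}

Let $p_d(q)$ be the smallest $p_0\ge2$ such that $\cM$ is bounded on $L^p(\R^d)$ for all $p>p_0$ and all smooth densities satisfying \eqref{decay}. Define
$$\kappa_d=\min\Big\{\frac{d+2}4,\ 2-\frac2d\Big\},$$
so that $\kappa_2=1$, $\kappa_3=5/4$ and $\kappa_4=3/2$.

\begin{theorem}\label{fixed}
Let $0<q\le 1/2$. Then $p_d(q)\le\kappa_d/q+2$ for all $d\ge2$, and
$$p_3(q)\ge\frac5{4q}-2,\qquad p_4(q)\ge\frac3{2q}-\frac52,\qquad
p_d(q)\ge\Big(2-\frac4d\Big)\frac1q-2\quad(d\ge5).$$
\end{theorem}

\noindent\emph{Example.} The range $p>1/q$ already fails in $\R^3$. On the surface
$$y_3=1+(y_2-y_1^2)^{12}$$
take the density $(y_2-y_1^2)\chi(y_2-y_1^2)\chi(y_1)\,dy_1dy_2$, where $\chi$ is an even bump function. Then \eqref{decay} holds with $1/q=4.8$, while $\cM$ is unbounded for $p<5$. Such surfaces are familiar from the work of Ikromov, Kempe and M\"uller \cite{ikm}, \cite{im} as examples without linearly adapted coordinates. The oddness of the density produces cancellation against linear phases, but not against functions which follow the parabola.

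\subsection*{Mass near a hyperplane}

For $\psi\ge0$ it is well known that \eqref{decay} bounds the mass of each slab of width $\delta$ by $C\delta^q$. The constants $\kappa_d$ come from the following substitute for the total variation $|\mu|$.

\begin{theorem}\label{slab}
Let $\mu$ be a smooth density satisfying \eqref{decay} with $0<q\le1/2$, and let $\gamma<q/\kappa_d$. Then, uniformly in affine hyperplanes $H$ and $0<\delta<1$,
$$|\mu|\big(\{y:\dist(y,H)\le\delta\}\big)\lc\delta^\gamma .$$
The constants $\kappa_3$ and $\kappa_4$ cannot be replaced by smaller ones.
\end{theorem}

\smallskip
\noindent\emph{Outline.} Sections \ref{mainproof}, \ref{fixedproof} and \ref{slabproof} contain the proofs of the three theorems, in the order stated. Theorem \ref{slab} is used in \S\ref{fixedproof}. Two remaining questions are recorded in \S\ref{open}.

\section{Proof of Theorem \ref{main}}\label{mainproof}

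\noindent\emph{Reductions.} Condition \eqref{decay} is preserved when we take real or imaginary parts, or multiply $\mu$ by a function in $C_c^\infty(\R^d)$. After a partition of unity and a rotation we may therefore assume, in all upper bounds, that
$$\int F\,d\mu=\int_{\R^n}F(w,\Phi(w))\,a(w)\,dw,$$
where $a,\Phi\in C^\infty_c(\R^n)$ are real. For an affine function $\ell$ on $\R^n$ define the cap
$$\cC(\ell,\delta)=\{w:|\Phi(w)-\ell(w)|\le\delta\}.$$
Fix a Schwartz function $\beta\ge0$ with $\beta\ge1$ on $[-1,1]$, and write $\beta_\delta=\beta((\Phi-\ell)/\delta)$. If $\widehat g\in L^1(\R^n)$, Fourier inversion and \eqref{decay} give
$$\Big|\int g\,a\,e^{i\tau(\Phi-\ell)}dw\Big|\lc\|\widehat g\|_1(1+|\tau|)^{-q}.$$
Integrating against $\delta\widehat\beta(\delta\tau)\,d\tau$ we obtain, uniformly in $\ell$,
\begin{equation}\label{test}
\Big|\int g\,a\,\beta_\delta\,dw\Big|\lc\|\widehat g\|_1\,\delta^q .
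\end{equation}
The choice $g=a$ makes the integrand nonnegative, so
\begin{equation}\label{square}
\int_{\cC(\ell,\delta)}a^2\,dw\le\int a^2\beta_\delta\,dw\lc\delta^q .
\end{equation}

\medskip
\noindent\emph{The upper bound.} We use the following space-time estimate. Its second part is needed only in \S\ref{fixedproof}.

\begin{proposition}\label{spacetime}
Let $6<s<\infty$ and $0<\vartheta<2/s$. The inequality
\begin{equation}\label{st}
\|A_tP_kf\|_{L^s(\R^d\times[1,2])}\lc2^{-k\vartheta}\|f\|_s,\qquad k\ge1,
\end{equation}
holds in each of the following cases.

(a) $\int_{\cC(\ell,\delta)}a^2\lc\delta^q$ for all $\ell,\delta$, where $q\le1/2$, and $\vartheta<q/2$.

(b) $\int_{\cC(\ell,\delta)}|a|\lc\delta^\gamma$ for all $\ell,\delta$, where $\gamma\le1$, and $\vartheta<\gamma/(1+2\gamma)$.
\end{proposition}

Assume this for the moment. Suppose that $\mu$ satisfies \eqref{decay} and that, for some $s>6$, the proposition applies with every $\vartheta<2/s$. The same is then true of the measures $y_i\,d\mu(y)$, which occur in $\partial_tA_t$. The Sobolev inequality in $t$, combined with Plancherel's theorem or with \eqref{st}, shows that $f\mapsto\sup_{1\le t\le2}|A_tP_kf|$ has norm
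$$O(2^{k(\frac12-q)})\ \text{ on }L^2,\qquad O(2^{-k(\frac1s-\eps)})\ \text{ on }L^s,\qquad O(1)\ \text{ on }L^\infty,$$
for every $\eps>0$. By interpolation its norm on $L^p$ decays geometrically in $k$ whenever
\begin{equation}\label{range}
\frac{2+(1-2q)s}{2-2q}<p<\infty .
\end{equation}

The passage to all $t>0$ is standard. For $2^j\le t\le2^{j+1}$ use the rescaled projections $P_k^j$, which localize to $|\xi|\approx2^{k-j}$ if $k\ge1$. The terms with $k=0$ are dominated by the Hardy--Littlewood maximal function. For $k\ge1$ replace the supremum in $j$ by an $\ell^p$ sum, and use $\sum_j\|\widetilde P_k^jf\|_p^p\lc\|f\|_p^p$ for slightly wider projections $\widetilde P_k^j$ and $p\ge2$. Hence $\cM$ is bounded in the range \eqref{range}.

By \eqref{square} and case (a) we may take $s=4/q\ge8$. The left side of \eqref{range} is then $\frac2q-\frac1{1-q}$, which proves part (i) of the theorem.

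\medskip
The proof of Proposition \ref{spacetime} uses two known results. The first is sharp local smoothing for plane curves.

\smallskip
(LS) \emph{Let $s>6$, $\vartheta<2/s$ and $C_0\ge1$. There are $N$ and $C$, with $N$ depending only on $s,\vartheta$, such that the following holds. Suppose that $\|\Gamma\|_{C^N[-1,1]}\le C_0$, $|\Gamma''|\ge C_0^{-1}$, $\supp\alpha\subset[-1,1]$, and that $\widehat F$ is supported where $C_0^{-1}\lambda\le|\xi|\le C_0\lambda$, $\lambda\ge1$. Then}
$$\Big\|\int F\big(x-t(u,\Gamma(u))\big)\alpha(u)\,du\Big\|_{L^s(\R^2\times[1,2])}\le C\lambda^{-\vartheta}\|\alpha\|_{C^N}\|F\|_s .$$
This follows by Wolff's argument \cite{wolff} from the decoupling theorem of Bourgain and Demeter \cite{bd}; see \cite{ps} for general cones and \cite{bhs} for a more general local smoothing theorem. In that argument each of the $O(\lambda^{1/2})$ angular sectors contributes an operator of norm $O(\lambda^{-1/2})$, and the $\ell^s$ decoupling constant is $O(\lambda^{\frac12-\frac2s+\eps})$. Both bounds are uniform in the curves described.

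The second result concerns semialgebraic sets.

\smallskip
(SA) \emph{Let $R\not\equiv0$ be a polynomial of degree at most $D$, let $U\subset\R^n$ be an open cube of side at most $1$, and let $\Omega=\{w\in U:R(w)<0\}$. Then $\Omega$ has $O(1)$ connected components, and any two points of one component are joined in $\Omega$ by a curve of length $O(1)$. For $r\le1$ the $r$-neighborhood of $\partial\Omega$ has measure $O(r)$. The constants depend only on $n$ and $D$.}

\smallskip
\noindent See \cite[Ch.~4]{yc} for the components and \cite{wongkew} for the volume bound.

We first extend (LS) to hypersurfaces with one curved direction.

\begin{lemma}\label{model}
Let $s>6$, $0<\vartheta<2/s$, and let $N$ be large. Suppose that on $\{|u|\le2\}\subset\R^n$ we have $\|\phi\|_{C^N}\le C_0$ and $|\partial_e^2\phi|\ge C_0^{-1}$ for some unit vector $e$. Let $\alpha$ be supported in the unit ball. Then, for $l\ge1$,
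$$\Big\|\int P_lF\big(x-t(u,\phi(u))\big)\alpha(u)\,du\Big\|_{L^s(\R^d\times[1,2])}\lc2^{-l\vartheta}\|\alpha\|_{C^N}\|F\|_s,$$
with a constant depending only on $d,s,\vartheta,C_0$.
\end{lemma}

\begin{proof}
Split $P_l=P_l'+P_l''$ smoothly, with symbols supported in $\{|\xi_d|\ge c|\xi|\}$ and $\{|\xi_d|\le2c|\xi|\}$. If $c$ is small, the phase $\xi\cdot(u,\phi(u))$ has gradient $\gtrsim2^l$ in the second region. Integration by parts then shows that this part has a kernel with $L^1$ norm $O(2^{-l}\|\alpha\|_{C^N})$.

For $P_l'$ write $u=u_1e+u'$ with $u'\perp e$, and fix $u'$. The integral in $u_1$ is an average over a curve in the plane spanned by $e$ and $e_d$, followed by a translation by $tu'$. The translation does not change the space-time norm. On each parallel plane $P_l'F$ has frequencies of size $\approx2^l$. Apply (LS) on these planes, and then Minkowski's inequality in $u'$.
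\end{proof}

\begin{proof}[Proof of Proposition \ref{spacetime}]
We decompose according to the size of the curvature and rescale each piece, a method which goes back to \cite{sost} and \cite{iosevich}; compare also \cite{oh}. The use of (SA) to cover the nearly flat set by few caps comes from Yomdin's quantitative Sard theorem \cite{yc}.

Let $|D^2\Phi|$ be the Hilbert--Schmidt norm of the Hessian. On $\{D^2\Phi\ne0\}$ write $1=\sum_\eta\chi_\eta$, where $\eta$ is dyadic and $\chi_\eta=\chi_*(\eta^{-2}|D^2\Phi|^2)$ is supported where $\eta/2\le|D^2\Phi|\le2\eta$. For fixed $\eta_0$ the terms with $\eta\ge\eta_0$ are covered by finitely many applications of Lemma \ref{model}, after a fixed linear rescaling. So let $\eta$ be small.

\smallskip
\emph{Polynomial approximation.} Fix a small $\eps>0$. Cover $\supp a$ by $O(\eta^{-n\eps})$ cubes $Q$ of side $\eta^\eps$, with a smooth partition of unity $\chi_Q$ supported in $2Q$. Let $\Phi_Q$ be the Taylor polynomial of $\Phi$ at the center of $Q$. We choose its degree, depending only on $\eps$ and $N$, so that
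$$\|\Phi-\Phi_Q\|_{C^{N+2}(3Q)}\le\eta^2 .$$
Put
$$\Omega_Q=\{w\in\operatorname{int}(3Q):|D^2\Phi_Q(w)|<4\eta\}.$$
Integrating twice along the curves given by (SA), we see that on each component of $\Omega_Q$ the polynomial $\Phi_Q$ is within $O(\eta)$ of an affine function. Thus $\Omega_Q$ lies in $O(1)$ caps $\cC(\ell,C\eta)$, and
\begin{equation}\label{flatmass}
\int_{\Omega_Q}a^2\lc\eta^q\ \text{ in case (a)},\qquad\int_{\Omega_Q}|a|\lc\eta^\gamma\ \text{ in case (b)}.
\end{equation}
For every $\eta$ the sets $\Omega_Q$ cover $\{D^2\Phi=0\}\cap\supp a$. Letting $\eta\to0$, we conclude that this set carries no mass.

\smallskip
\emph{Whitney balls.} Take a boundedly overlapping Whitney cover of $\Omega_Q$ by balls $B$ with centers $w_B$ and radii $r_B=c\dist(w_B,\partial\Omega_Q)$, with $c$ small. Let $\chi_B$ be an adapted partition of unity, and let $\mu_B$ be the measure with amplitude $a\chi_\eta\chi_Q\chi_B$. We discard the balls for which $\mu_B=0$.

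Each remaining ball contains a point of $2Q$ at which $|D^2\Phi_Q|\le3\eta$. Since $D^3\Phi_Q$ is bounded on $3Q$, it follows that
$$\eta\lc r_B\lc\eta^\eps .$$
Set $h_B=\eta r_B^2$ and
$$\phi_B(u)=h_B^{-1}\big(\Phi(w_B+r_Bu)-\Phi(w_B)-r_B\nabla\Phi(w_B)\cdot u\big).$$
The polynomial $D^2\Phi_Q$ is bounded by $4\eta$ on the concentric ball of radius $r_B/c$. By Markov's inequality,
$$|D^j\phi_B(u)|\lc c^{j-2}+\eta\qquad(|u|\le2,\ 2\le j\le N+2).$$
Moreover $|D^2\phi_B|\ge1/2$ at some point of the unit ball. For small $c$ and $\eta$, the functions $\phi_B$ therefore satisfy the hypotheses of Lemma \ref{model} uniformly.

The three cutoffs have bounded $C^N$ norms in the variable $u$; note that $\chi_\eta$ becomes $\chi_*(|D^2\phi_B|^2)$. To estimate $a$, expand it at $w_B$ to an order so high that the remainder is $O(\eta^2)$ in the rescaled $C^N$ norm. This is possible because $r_B\lc\eta^\eps$. All norms on polynomials of fixed degree are equivalent, so the rescaled amplitude $\alpha_B$ of $\mu_B$ satisfies
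$$r_B^n\|\alpha_B\|_{C^N}\lc m_B:=\int_B|a|\,dw+\eta^2|B| .$$

Now $\mu_B$ is a translate of the image of $r_B^n\alpha_B(u)\,du$ under $u\mapsto T(u,\phi_B(u))$, where
$$T(u,v)=\big(r_Bu,\ r_B\nabla\Phi(w_B)\cdot u+h_Bv\big),\qquad\|T^{-1}\|\lc h_B^{-1}.$$
Translating the measure does not affect space-time norms. The function $(P_kf)\circ T$ has frequencies of size $\gtrsim2^kh_B$. We sum Lemma \ref{model} over $2^l\gtrsim2^kh_B$, or use the trivial bound if $2^kh_B\lc1$. For the averages $A_t^B$ associated with $\mu_B$ this gives
\begin{equation}\label{ball}
\|A^B_tP_kf\|_{L^s(\R^d\times[1,2])}\lc m_B\,(2^k\eta r_B^2)^{-\vartheta}\|f\|_s .
\end{equation}

\smallskip
\emph{Summation.} Fix $\eta$, $Q$ and a dyadic number $r$. By (SA), the balls with $r_B\approx r$ have total measure $O(r)$. In case (a), the Cauchy--Schwarz inequality and \eqref{flatmass} give $\sum_{r_B\approx r}m_B\lc(r\eta^q)^{1/2}$. Since $2\vartheta<1/2$,
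$$\sum_{r_B\approx r}m_B(\eta r^2)^{-\vartheta}\lc\eta^{\frac q2-\vartheta}.$$
In case (b) we have $\sum_{r_B\approx r}m_B\lc\min\{r,\eta^\gamma\}\le r^{2\vartheta}\eta^{\gamma(1-2\vartheta)}$, and so
$$\sum_{r_B\approx r}m_B(\eta r^2)^{-\vartheta}\lc\eta^{\gamma(1-2\vartheta)-\vartheta}.$$
In both cases the exponent of $\eta$ is positive. There are $O(\eta^{-n\eps}\log\frac1\eta)$ pairs $(Q,r)$ for each $\eta$. If $\eps$ is small we can therefore sum \eqref{ball} over all balls, and \eqref{st} follows.
\end{proof}

\medskip
\noindent\emph{The counterexamples.} Let $(\K,m,J)$ be one of the triples
$$(\R,1,1),\qquad(\R,2,1),\qquad(\mathbb C,m,m)\ \text{ with }m\ge1 .$$
Put $b=\dim_\R\K$ and $\nu=bm/2$, so that $\frac12\le\nu\le J$. We identify $\K^m\times\K\times\R$ with $\R^d$, where $d=2\nu+b+1$. Let $\Theta(w)=w_1^2+\dots+w_m^2$. Fix an even function $\chi\in C_c^\infty(-2,2)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. For an even integer $M$ define
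\begin{equation}\label{example}
\int F\,d\mu=\int_{\K^m}\int_{\K}F\big(w,\Theta(w)+z,1+|z|^M\big)\re(z^J)\chi(|z|)\chi(|w|)\,dz\,dw .
\end{equation}
This is a real smooth density on the graph of the polynomial $1+|v-\Theta(w)|^M$.

\begin{proposition}\label{counter}
Suppose that $q_*:=(J+b+\nu)/M<1/2$. Then the measure \eqref{example} satisfies \eqref{decay} with $q=q_*$, and $\cM$ is unbounded on $L^p$ for
$$p<\frac{M-2\nu-1}{J+b}.$$
\end{proposition}

\begin{proof}
The Fourier transform factors as $\widehat\mu(\xi',\zeta,\lambda)=e^{-i\lambda}I_1I_2$, where
$$I_1=\int\chi(|w|)e^{-i(\xi'\cdot w+\zeta\cdot\Theta(w))}dw,\qquad
I_2=\int\re(z^J)\chi(|z|)e^{-i(\zeta\cdot z+\lambda|z|^M)}dz,$$
and the dots denote real inner products. All eigenvalues of the real quadratic form $\zeta\cdot\Theta$ on $\R^{2\nu}$ are $\pm|\zeta|$. Hence $|I_1|\lc|\zeta|^{-\nu}$. Integrating by parts when $|\xi'|\gg1+|\zeta|$, we get
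\begin{equation}\label{I1}
|I_1|\lc(1+|\xi'|+|\zeta|)^{-\nu}.
\end{equation}

Let $r=(1+|\lambda|)^{-1/M}$. Using radial cutoffs, split $I_2$ into a piece $I_{2,r}$ with $|z|\le2r$ and pieces $I_{2,\rho}$ with $|z|\approx\rho$, where $\rho=2r,4r,\dots$ and $\rho\lc 1$. We claim that
\begin{equation}\label{piece}
|I_{2,\rho}|\lc\rho^{J+b}\min\{1,\rho|\zeta|\}^J(\rho/r)^{-M/2}.
\end{equation}
Replace $z$ by $\rho z$ and use polar coordinates. For $\rho>r$ the second radial derivative of the phase has size $|\lambda|\rho^M$. Van der Corput's lemma then gives \eqref{piece} without the middle factor, and for $\rho=r$ this bound is trivial.

If $\rho|\zeta|\le1$, we first subtract from $e^{-i\rho\zeta\cdot z}$ its Taylor polynomial of degree $J-1$. This does not change the integral, because $\re(z^J)$ is orthogonal to all polynomials of degree less than $J$ on every sphere centered at $0$. The remainder is $O((\rho|\zeta|)^J)$ in $C^1$, and we include it in the amplitude. This proves \eqref{piece}.

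Since $\nu\le J$, the middle factor in \eqref{piece} is at most $(\rho|\zeta|)^\nu$. Since $J+b+\nu<M/2$, summation in $\rho$ gives
$$|I_2|\lc r^{J+b+\nu}|\zeta|^\nu .$$
With \eqref{I1} this yields $|\widehat\mu|\lc(1+|\lambda|)^{-q_*}$. We also have $|\widehat\mu|\lc|I_1|$, and $\nu>q_*$. So \eqref{decay} holds with $q=q_*$.

For the lower bound let $r>0$ be any small number, put $G(z)=\re(z^J)\chi(|z|/4)$, and define $f$ by
$$f(-w,-v,-y)=G\Big(\frac{v-\Theta(w)}r\Big)\,\chi\Big(\frac y{r^M}\Big)\,\chi\Big(\frac{|w|}4\Big).$$
Then $\|f\|_p^p\lc r^{b+M}$. Suppose that $x=(x',x'',x_d)$ is within distance $cr$ of $(0,0,1)$, and choose $t=x_d$. On the support of the integrand in \eqref{example},
$$t(\Theta(w)+z)-x''-\Theta(tw-x')=z+O(cr).$$
The factor $\chi(t|z|^M/r^M)$ restricts the integration to $|z|\le2r$. Therefore
$$A_tf(x)=\iint\big(r^{-J}\re(z^J)+O(c)\big)\re(z^J)\,\chi\Big(\frac{t|z|^M}{r^M}\Big)\chi(|w|)\,dz\,dw\gtrsim r^{J+b},$$
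provided that $c$ is small. If $\cM$ is bounded on $L^p$, then $r^{p(J+b)+d}\lc r^{b+M}$ as $r\to0$. This means that $p(J+b)\ge M-2\nu-1$.
\end{proof}

To prove part (ii) of Theorem \ref{main}, use the triple $(\mathbb C,m,m)$ and let $M$ be the largest even integer with $M\le(2m+2)/q$. Then $q_*\ge q$. As $m\to\infty$ we have $q_*\to q<1/2$ and
$$\frac{M-2m-1}{m+2}\to\frac2q-2 .$$
For large $m$, Proposition \ref{counter} gives the required example. \qed

\section{Proof of Theorem \ref{fixed}}\label{fixedproof}

Put $s=4+2\kappa_d/q$, so that $s\ge8$. If $\vartheta<2/s$, there is $\gamma<q/\kappa_d$ with $\vartheta<\gamma/(1+2\gamma)$. By the cap estimate \eqref{cap}, proved in the next section, case (b) of Proposition \ref{spacetime} applies. Hence $\cM$ is bounded in the range \eqref{range}, and
$$p_d(q)\le\frac{\kappa_d}q+\frac{3-\kappa_d-4q}{1-q}\le\frac{\kappa_d}q+2 .$$

For the lower bounds take one of the triples $(\K,m,J)$, and let $M$ be the largest even integer with $M\le(J+b+\nu)/q$. We claim that
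$$p_d(q)\ge\frac{M-2\nu-1}{J+b}\ge\frac{J+b+\nu}{J+b}\cdot\frac1q-\frac{2\nu+3}{J+b}.$$
If $q_*<1/2$, the first inequality is Proposition \ref{counter}. Otherwise the middle expression is less than $2$, and the inequality holds by the definition of $p_d(q)$.

The triples $(\R,1,1)$ and $(\R,2,1)$ give the stated bounds for $d=3$ and $d=4$. The triple $(\mathbb C,m,m)$ gives
$$p_d(q)\ge\Big(2-\frac4{d+1}\Big)\frac1q-2,\qquad d=2m+3 .$$
For even $d\ge6$, take the product of the example in $\R^{d-1}$ with the measure $\chi(y)\,dy$ on $\R$, and multiply the test function by $\chi(y/4)$. Both the decay and the lower bound persist. \qed

\smallskip
\noindent\emph{Remark.} If $a\ge0$, we can use \eqref{test} with $g=1$ on $\supp a$. Then case (b) applies with $\gamma=q$, and $\cM$ is bounded for $p>1/q+2$. So the leading constants greater than $1$ in our theorems are caused by the changes of sign.

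\section{Proof of Theorem \ref{slab}}\label{slabproof}

If the last coordinate of the unit normal of $H$ is small, then $H$ is uniformly transversal to the graph of $\Phi$, and the slab has mass $O(\delta)$. Otherwise the slab corresponds to a subset of a cap $\cC(\ell,C\delta)$. It therefore suffices to show that
\begin{equation}\label{cap}
\int_{\cC(\ell,\delta)}|a|\,dw\lc\delta^\gamma\qquad\text{for }\gamma<q/\kappa_d .
\end{equation}
We apply \eqref{test} to a smoothed version of $\sgn a$. Its Fourier transform is estimated as in Bernstein's theorem on absolutely convergent Fourier series.

Let $\eps>0$ and $0<r<1$. Cover $\supp a$ by the cubes $Q$ of a grid of side $r^\eps$. On each of them choose a Taylor polynomial $a_Q$ of $a$, of degree depending only on $\eps$ and $n$, with $|a-a_Q|\lc r^{n+1}$. Put $G=\sum_Q\mathbf 1_Q\sgn a_Q$. Wherever $G\ne\sgn a$ we have $|a|\le|a-a_Q|$, so
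\begin{equation}\label{sign}
\big||a|-Ga\big|\lc r^{n+1}.
\end{equation}
The function $G$ is supported in a fixed ball and has $O(r^{-\eps})$ jumps on almost every line parallel to a coordinate axis. Hence
\begin{equation}\label{bv}
\|G(\cdot+h)-G\|_1+\|G(\cdot+h)-G\|_2^2\lc r^{-\eps}|h| .
\end{equation}

Let $\varphi\ge0$ be a smooth function supported in the unit ball, with integral $1$, and let $g=G*r^{-n}\varphi(\cdot/r)$. By \eqref{bv} and Plancherel's theorem, $\int_{|\zeta|\approx R}|\widehat G|^2\lc r^{-\eps}R^{-1}$. The Cauchy--Schwarz inequality on dyadic annuli now gives
\begin{equation}\label{wiener}
\|\widehat g\|_1\lc1+r^{-\eps/2}\sum_{j\ge0}2^{j\frac{n-1}2}(1+2^jr)^{-n}\lc r^{-\frac{n-1}2-\eps}.
\end{equation}

We estimate the error $g-G$ in two ways. From \eqref{bv},
$$\|g-G\|_1+\|g-G\|_2^2\lc r^{1-\eps}.$$
If $|a(w)|\ge Cr$ with $C$ large, then $G=\sgn a(w)$ on the ball $B(w,r)$, and so $g(w)=G(w)$. Thus $|a|\lc r$ wherever $g\ne G$, and the $L^1$ bound gives the first estimate below. The second follows from the $L^2$ bound, the Cauchy--Schwarz inequality and \eqref{square}:
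\begin{equation}\label{error}
\int|g-G|\,|a|\,\beta_\delta\,dw\lc r^{-\eps}\min\{r^2,(r\delta^q)^{1/2}\}.
\end{equation}

Combining \eqref{test}, \eqref{sign}, \eqref{wiener} and \eqref{error}, we arrive at
$$\int_{\cC(\ell,\delta)}|a|\,dw\le\int|a|\beta_\delta\,dw\lc
r^{-\eps}\Big(\delta^qr^{-\frac{n-1}2}+\min\{r^2,(r\delta^q)^{1/2}\}\Big)+r^{n+1}.$$
For $r=\delta^{2q/(n+3)}$ the right side is $O(\delta^{\frac{4q}{d+2}-\eps})$. For $r=\delta^{q/n}$ it is $O(\delta^{\frac{qd}{2(d-1)}-\eps})$. This proves \eqref{cap}.

Finally, consider the measures \eqref{example} with $\K=\R$ and $M$ large. They satisfy
$$|\mu|(\{|y_d-1|\le\delta\})\approx\delta^{2/M}.$$
By Proposition \ref{counter} they obey \eqref{decay} with $q=\frac5{2M}$ if $d=3$, and with $q=\frac3M$ if $d=4$. In both cases $2/M=q/\kappa_d$, so $\kappa_3$ and $\kappa_4$ are optimal. \qed

\section{Two open problems}\label{open}

\noindent\emph{Problem 1.} Is $\sup_dp_d(q)=\frac2q-2$? Our upper bound uses the cancellation of $\mu$ only on $L^2$, and local smoothing only on $L^s$. The test functions of Proposition \ref{counter} are not extremal for the second estimate, which accounts for the gap in Theorem \ref{main}.

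\smallskip
\noindent\emph{Problem 2.} What is the best constant in Theorem \ref{slab} for $d\ge5$? The examples above show that it lies between $\max\{\frac32,2-\frac4d\}$ and $2-\frac2d$.

\end{document}
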